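\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}

\newtheorem{prop}{Proposition}
\newcommand{\eps}{\varepsilon}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\Lc}{\mathcal L}
\newcommand{\dem}{\noindent{\bf Proof.\ }}
\newcommand{\fin}{\hfill$\Box$\medskip}

\title{On the remainder in Wilton's approximate functional equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{center}{\sc Abstract}\end{center}
\begin{quote}{\footnotesize
We extract an explicit secondary term from Wilton's approximate functional equation for $\sum_{n\le v}\tau(n)e^{2\pi inx}/n$. What is left is $O((x^2v)^{-5/8+\eps})$, with no Diophantine condition on $x$. We deduce the optimal uniform error term in the original equation, with its exact constant. We also find the exact decay exponent of the remainder, in mean square at every irrational $x$, and pointwise when the irrationality exponent of $x$ is at least $4$.}
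\end{quote}

\begin{center}{\sc Keywords}\end{center}
\begin{quote}{\footnotesize
Approximate functional equations, divisor function, exponential sums, plane lattices\\
MSC classification: 11N37 (11L07)}
\end{quote}

\section{Introduction}

Let $\tau$ be the divisor function and let $e(t)=e^{2\pi it}$. In 1933, Wilton \cite{W} compared the values of
\[
\psi(x,v)=\sum_{n\le v}\frac{\tau(n)}n e(nx)
\]
at $(x,v)$ and at $(1/x,x^2v)$, with a remainder $O((x^2v)^{-1/5})$. Balazard and Martin sharpened his result as follows. Here $\gamma$ is Euler's constant and $K_1,K_2$ are fixed positive numbers.

\begin{prop}[\cite{BM}, Proposition 2]\label{BM}
There is an explicit continuous function $\mathfrak F$ on $[0,\infty)$ such that the remainder $R$ defined by
\[
\psi(x,v)-x\overline{\psi(1/x,x^2v)}=\mathfrak F(x)+\frac12\log^2\frac1x+\Big(\gamma-\log2\pi+\frac{\pi i}2\Big)\log\frac1x+R(x,v)
\]
is $O\big((x^2v)^{-1/2}\log^2(2+x^2v)\big)$ for $0<x\le K_1$ and $x^2v\ge K_2$.
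\end{prop}

The sums without the weight $1/n$ have their own literature. Jutila's functional equation for them (\cite{J}, restated as Theorem 1 of \cite{E2}) has error term $O(v^{1/2}\log v)$. By partial summation it gives $R(x,v)\ll v^{-1/2}\log 2v$ for $x\le1$, $x^2v\ge1$, which already saves a logarithm. Ernvall-Hyt\"onen \cite{E2} noted that Jutila's general theorem is sharp, and obtained an unspecified power saving under Diophantine conditions. She uses the bound $H^{1/6}v^{1/3+\eps}$ for sums of length $H$ near $v$, which goes back to her work with Karppinen \cite{EK}. At the critical length $H=\sqrt v$ it saves $v^{1/12}$. The exponent $1/12$ also governs the functional equations for cusp forms \cite{E1,JV}; for $R$ it would correspond to the exponent $7/12$.

Our aim is to identify the term responsible for the exponent $1/2$, to reach the exponent $5/8$ once it is removed, and to deduce the true size of $R$.

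\medskip

For $x>0$ and $v\ge1$, Dirichlet's theorem provides coprime integers $a\ge0$ and $q$ with
\begin{equation}\label{dir}
1\le q\le v^{1/4},\qquad |\eta|<v^{-1/4},\qquad\text{where }\eta=qx-a.
\end{equation}
Choose any such pair. Put $S(x,v)=0$ if $a\eta=0$, and otherwise
\[
S(x,v)=\Big(\log\frac v{q^2}+2\gamma\Big)\frac{e(v\eta/q)-e(vx\eta/a)}{2\pi i\,v\eta}.
\]
The two phases differ by $v\eta^2/(aq)$, so that
\begin{equation}\label{absS}
|S(x,v)|=\frac{\log(v/q^2)+2\gamma}{\sqrt{aqv}}\cdot\frac{|\sin y|}{\sqrt{\pi y}},\qquad y=\frac{\pi v\eta^2}{aq}.
\end{equation}
Here is our main result.

\begin{prop}\label{main}
Let $\eps>0$. For $0<x\le K_1$, $v\ge1$ and $x^2v\ge K_2$,
\begin{equation}\label{eqmain}
R(x,v)-S(x,v)\ll v^{\eps}\Big(\min\big(x^{-1/8}v^{-5/8},\,x^{1/2}v^{-1/2}\big)+\frac1{xv}\Big).
\end{equation}
In particular,
\begin{equation}\label{eqM}
R(x,v)=S(x,v)+O\big((x^2v)^{-5/8+\eps}\big).
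\end{equation}
The implied constants depend only on $K_1$, $K_2$ and $\eps$.
\end{prop}

This leads to the optimal error term in Proposition \ref{BM}, as a function of $x^2v$ or of both variables.

\begin{prop}\label{unif}
Let $\kappa=\max_{y>0}|\sin y|/\sqrt{\pi y}=0.480\ldots$ As $M\to\infty$,
\begin{equation}\label{u1}
\sup_{0<x\le1}|R(x,M/x^2)|=\kappa\,\frac{\log M+2\gamma}{\sqrt M}+O(M^{-5/8+\eps}).
\end{equation}
As $N\to\infty$, uniformly for $N^{-1/2}\le X\le1/2$,
\begin{equation}\label{u2}
\sup_{X\le x\le2X}\ \sup_{N\le v\le2N}|R(x,v)|=N^{o(1)}\Big(\sqrt{X/N}+\frac1{XN}\Big).
\end{equation}
\end{prop}

For fixed $x$, let $\sigma(x)$ be the supremum of the $\sigma$ such that $R(x,v)\ll v^{-\sigma}$ as $v\to\infty$. Let $\sigma_2(x)$ be the supremum of those such that $N^{-1}\int_N^{2N}|R(x,v)|^2dv\ll N^{-2\sigma}$.

\begin{prop}\label{fixed}
If $x>0$ is irrational, with irrationality exponent $\mu\in[2,\infty]$, then
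\[
\min\Big(\frac58,\frac12+\frac1{2\mu}\Big)\le\sigma(x)\le\sigma_2(x)=\frac12+\frac1{2\mu}.
\]
\end{prop}

Thus $\sigma(x)$ is determined when $\mu\ge4$, and $R(x,v)\ll_{x,\eps} v^{-5/8+\eps}$ for almost all $x$. It is natural to conjecture that \eqref{eqM} holds with $3/4$ in place of $5/8$. We do not prove this. It would imply the conjectured bound in Dirichlet's divisor problem, and no larger exponent is possible (\S\ref{divisor}).

\medskip

The argument runs as follows. In \S\ref{elem}, a smooth form of the hyperbola method expresses $R$ as the difference of the sums of one function over two plane lattices, one a shear of the other. The multiples of a single vector produce $S$. The other points give sums whose phase is proportional to the quotient of the two coordinates. We treat these in \S\ref{aux}, after some preparation in \S\ref{rem}. The phase is linear in one coordinate, so it is essentially quadratic on strips crossing the whole domain. We prove square-root cancellation on average over the strips. This gives $(vH)^{1/4}$ in place of $H^{1/6}v^{1/3}$, and Proposition \ref{main} follows in \S\ref{proof}. Propositions \ref{unif} and \ref{fixed} are proved in \S\ref{order}.

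The strips correspond to nearly straight arcs of the hyperbola. Such dissections go back to Vorono\"\i. Matom\"aki, Shao, Tao and Ter\"av\"ainen (\cite{MSTT}, Theorem 8.1) use one to obtain power savings for twisted divisor sums of length at least $v^{1/3+\eps}$. Our average leads to counting small values of a quadratic form of signature $(2,2)$, the subject of \cite{EMM}; an elementary upper bound will suffice. From Proposition \ref{BM} we use only the continuity of $\mathfrak F$ and the fact that $R(x,v)\to0$ as $v\to\infty$.

The value of $\eps$ may change from line to line, and $B$ denotes an arbitrarily large constant.

\section{Reminders and complements on lattices and exponential sums}\label{rem}

\subsection{Plane lattices}\label{lat}

Let $\Lc\subset\R^2$ be a lattice of covolume $1$, let $h=(h_1,h_2)$ be a shortest nonzero vector, and put $m=|h|$. The dual lattice is $\{(-p_2,p_1):p\in\Lc\}$. Minkowski's theorem gives $m\le\sqrt2$. Since $\det(h,p)$ is an integer,
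\begin{equation}\label{second}
|p|\ge\max(m,1/m)\ge1\qquad(p\in\Lc\setminus\Z h).
\end{equation}
Pick's formula gives the first of the following facts, and the other two follow from it.
\begin{itemize}
\item[(L1)] The lattice points of a bounded convex set are collinear, or their number is at most six times its area.
\item[(L2)] A disc of radius $r$ contains $O(1+r/m+r^2)$ lattice points. There are $O(r/m+r^2)$ lattice points with $0<|p|\le r$.
\item[(L3)] Among $k\ge2$ pairwise non-proportional lattice vectors, one has length $\gg\sqrt k$.
\end{itemize}

\subsection{Pairs of nearly symmetric directions}

Write $p^*=(-p_1,p_2)$.

\begin{prop}\label{pairs}
Suppose that $h_1h_2\ne0$, $r,r'>0$ and $0<\theta\le1$. The number of pairs of nonzero $p,p'\in\Lc$ with $|p|\le r$, $|p'|\le r'$, such that the angle between $p^*$ and $p'$ is at most $\theta$, is
\[
\ll r'^2\theta\Big(r^2+\frac rm\Big)+r^2r'\theta\Big(\frac1m+\theta^{-1/2}\Big)+rr'\Big(\log\frac2\theta+\frac\theta{|h_1h_2|}\Big).
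\]
\end{prop}

\dem Divide the set $\R/\pi\Z$ of directions into $\lceil\pi/\theta\rceil$ equal arcs. Write $I\sim I'$ if the reflection of $I$ under $*$ comes within $\theta$ of $I'$. This relation is symmetric, and each arc has $O(1)$ partners. Let $m_I$ be the least length of a nonzero lattice vector with direction in $I$. Let $N_I(r)$ count such vectors of length at most $r$. By (L1), $N_I(r)\ll r^2\theta+r/m_I$. The number of pairs is therefore at most
\begin{equation}\label{arcs}
\sum_{I\sim I'}N_I(r)N_{I'}(r')\ll r'^2\theta\sum_IN_I(r)+r^2r'\theta\sum_I\frac1{m_I}+rr'\sum_{I\sim I'}\frac1{m_Im_{I'}}.
\end{equation}
The first sum on the right is bounded by (L2). Let $I_0$ contain the direction of $h$. By (L3),
\[
\sum_{I\ne I_0}m_I^{-1}\ll\theta^{-1/2},\qquad\sum_{I\ne I_0}m_I^{-2}\ll\log(2/\theta).
\]
This bounds the second sum in \eqref{arcs}, and the terms of the third with $I,I'\ne I_0$. The $O(1)$ terms in which exactly one arc is $I_0$ are at most $1$, by \eqref{second}. Finally, if $I_0\sim I_0$, then $2|h_1h_2|=|\det(h,h^*)|\ll\theta m^2$, so that $m^{-2}\ll\theta/|h_1h_2|$.\fin

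\subsection{Exponential sums and integrals}\label{vdc}

If $|f''|\asymp\lambda$ on an interval of length $U$, then over this interval
\begin{equation}\label{tests}
\int e(f(t))\,dt\ll\lambda^{-1/2},\qquad\sum_{t\in\Z}e(f(t))\ll U\lambda^{1/2}+\lambda^{-1/2}+1
\end{equation}
(\cite{T}, Lemma 4.4 and Theorem 5.9). A bounded weight of bounded variation may be inserted in both. Next, let $w$ be smooth, with bounded support and bounded derivatives. If $|f'|\gg D\ge1$ and $f^{(j)}\ll_jD$ for $j\ge2$, repeated integration by parts gives
\begin{equation}\label{ibp}
\int w(t)e(f(t))\,dt\ll_BD^{-B}.
\end{equation}
Lastly, if the real numbers $\beta$ are $\gg1/N$ apart, then (\cite{MV})
\begin{equation}\label{mv}
\int_N^{2N}\Big|\sum_\beta z_\beta e(v\beta)\Big|^2dv\ll N\sum_\beta|z_\beta|^2.
\end{equation}

\subsection{The divisor function}

Fix a smooth real function $\omega$ on $[0,\infty)$, equal to $1$ on $[0,1/2]$, with $\omega(u)+\omega(1/u)=1$. It vanishes on $[2,\infty)$, and
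\begin{equation}\label{hyp}
\tau(n)=2\sum_{d\mid n}\omega(d^2/n).
\end{equation}
Put $\ell(y)=2\sum_{k\ge1}\omega(k^2/y)/k$. Then $y^j\ell^{(j)}(y)\ll_j1$ for $j\ge1$. By symmetry $\int\omega'(u)\log u\,du=0$, so for $y\ge1$
\begin{equation}\label{ell}
\ell(y)=-2\int\omega'(u)\sum_{k\le\sqrt{uy}}\frac1k\,du=\log y+2\gamma+O(y^{-1/2}).
\end{equation}

Let $X,Y\ge1$, let $r/k$ be a reduced fraction, and let $V$ be supported in $[1,2]$ with $V^{(j)}\ll_jY^j$. Then
\begin{equation}\label{major}
\sum_n\tau(n)e\Big(\frac{nr}k\Big)V\Big(\frac nX\Big)=\frac1k\int\ell\Big(\frac t{k^2}\Big)V\Big(\frac tX\Big)dt+O_B\Big(X^2\Big(\frac{kY}{\sqrt X}\Big)^B\Big).
\end{equation}
Indeed, by \eqref{hyp} and Poisson summation, the left side equals
\[
\sum_{d\le2\sqrt X}\frac2d\sum_{b\in\Z}\int\omega(d^2/t)V(t/X)\,e\Big(t\,\frac{rd-bk}{kd}\Big)dt.
\]
The terms with $rd=bk$ give the main term, and we integrate the others by parts.

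\section{An auxiliary result on sums with phase $p_1/p_2$}\label{aux}

We keep the notation of \S\ref{lat}.

\begin{prop}\label{key}
Let $n\ge6$ and $0<A\le4\sqrt n$ be real. Let $W$ be smooth and supported in $[-4,4]\times[1/2,2]$, with partial derivatives of each order $j\ge0$ bounded by $O_j(1)$. Suppose that
\begin{equation}\label{cond}
n|h_1h_2|\ge1\qquad\text{or}\qquad nh_2^2\gg1.
\end{equation}
Then
\[
\Sigma=\sum_{p\in\Lc\setminus\Z h}W\Big(\frac{p_1}A,\frac{p_2}{An}\Big)e\Big(\frac{n^3p_1}{p_2}\Big)\ll An^{1+\eps}.
\]
\end{prop}

\dem We distinguish three cases.

\smallskip
\emph{First case: $A\le1$.} By (L1), either the rectangle $[-4A,4A]\times[-2An,2An]$ contains $O(A^2n)$ lattice points, or they all lie on a line through the origin. In the latter event \eqref{second} shows that $O(An)$ of them lie outside $\Z h$. Hence $\Sigma\ll An$.

\smallskip
In the other cases put $\nu=n|h_1|+|h_2|$. The lattice points in the support of the summand lie on the lines $\det(h,p)=k$, with $k\in\Z$ and $k\ll A\nu$.

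\smallskip
\emph{Second case: $A>1$ and $n|h_1h_2|<1$.} Parametrize the line of index $k\ne0$ as $p+th$. The variable $t$ is confined to an interval of length $O(An/\nu)$, on which the weight has bounded variation. The second derivative of the phase is $-2n^3kh_2(p_2+th_2)^{-3}$, of modulus $\asymp|kh_2|A^{-3}$. Summing \eqref{tests} over $k$ gives
\[
\Sigma\ll An(\nu|h_2|)^{1/2}+A^2(\nu/|h_2|)^{1/2}+A\nu.
\]
Here $\nu\ll n$ and $\nu|h_2|\ll1$. By \eqref{cond}, $\nu/|h_2|\ll h_2^{-2}\ll n$. As $A\ll\sqrt n$, we obtain $\Sigma\ll An$.

\smallskip
\emph{Third case: $A>1$ and $n|h_1h_2|\ge1$.} Now $m\ge n^{-1/2}$ and $n|h_1|\gg1$. The points of $\Z h$ would contribute $O(A/|h_1|)=O(An)$, so we may sum over all of $\Lc$.

Take a smooth $\varphi$, supported in $[-1,1]$, with $\sum_{j\in\Z}\varphi(u-j)=1$. Let $\Theta_j$ be the sum with the extra factor $\varphi(p_2/A-j)$. It vanishes unless $n/3\le j\le3n$. Put $s_j=n^3/j^2$. These numbers lie in $[n/9,9n]$ and are $\gg1$ apart. At the point $z=A(u_1,j+u_2)$ the phase is
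\[
\frac{n^3u_1}{j+u_2}=\frac{n^3u_1}j-s_ju_1u_2+\frac{n^3u_1u_2^2}{j^2(j+u_2)}.
\]
The last term has bounded derivatives for $|u_1|\le4$, $|u_2|\le1$. Hence
\[
\Theta_j=\sum_{z\in\Lc}w_j(u)\,e(n^3u_1/j-s_ju_1u_2),
\]
where $w_j$ is supported in this rectangle and has uniformly bounded derivatives.

Expand $|\Theta_j|^2$ as a sum over pairs $(z+p,z)$. Then $|p|\le9A$, and the phase is $-s_j(p_2u_1+p_1u_2)/A$ up to a term independent of $z$. Poisson summation in $z$ gives
\begin{equation}\label{weyl}
|\Theta_j|^2\ll_BA^2\sum_{\substack{p\in\Lc\\|p|\le9A}}\ \sum_{p'\in\Lc}\big(1+|Ap'-s_jp^*/A|\big)^{-B}.
\end{equation}
Let $Z=n^\eps$, and let $\mathcal N$ count the triples $(j,p,p')$ in these ranges with
\begin{equation}\label{res}
|Ap'-s_jp^*/A|\le Z.
\end{equation}
By (L2) and $1/m\le\sqrt n$, the other triples contribute $O(1)$ in total to \eqref{weyl} if $B$ is large enough.

Suppose first that $|p|\le r_0=100ZA/n$. Then $|p'|\ll Z/A$. By (L2) there are $O(Z^2)$ choices of $p$ and $O(Z^2(1+(Am)^{-1}))$ choices of $p'$. There are $O(n)$ choices of $j$.

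The remaining $p$ fall into $O(\log n)$ ranges $r/2<|p|\le r$, with $r_0<r\le9A$. In such a range, \eqref{res} forces $|p'|\le r'$ and an angle at most $\theta$ between $p^*$ and $p'$, where
\[
r'\asymp\frac{nr}{A^2}\ll\frac nA,\qquad\theta=\frac{30ZA}{nr}\in\Big[\frac1n,1\Big],\qquad\theta r'\asymp\frac ZA.
\]
For given $p$ and $p'$, it allows $O(ZA/r)$ values of $j$. By Proposition \ref{pairs}, the number of triples in this range is
\[
\ll Z^2r'\Big(r+\frac1m\Big)+Z^2r\Big(\frac1m+\sqrt n\Big)+ZAr'\log n+\frac{Z^2}{|h_1h_2|}\ll Z^2n\Big(1+\frac1{Am}\Big).
\]
Altogether,
\begin{equation}\label{ms}
\sum_j|\Theta_j|^2\ll A^2\mathcal N+1\ll A^2n^{1+\eps}\Big(1+\frac1{Am}\Big).
\end{equation}

To remove the last factor, we count the nonzero $\Theta_j$. There are $O(An|h_1|)$ relevant lines $\det(h,p)=k$. The part of such a line with $|p_1|\le4A$ meets $O(1+|h_2/h_1|)$ of the strips $|p_2/A-j|\le1$. So $\Theta_j\ne0$ for only $O(n\min(1,Am))$ values of $j$. The result follows from \eqref{ms} and the Cauchy--Schwarz inequality.\fin

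\section{An elementary expression for the remainder}\label{elem}

In this section $x$ is irrational, $0<x\le K_1$, $x^2v\ge K_2$, and $v$ is large in terms of $K_1,K_2,\eps$. Note that $xv\gg\sqrt v$. A quantity is \emph{negligible} if it is $O_B(v^{-B})$.

\subsection{The function $P$}

For $\alpha\notin\Z$, consider the step function of $y$
\[
g(\alpha,y)=\frac{\pi\,e\big(\alpha(\lfloor y\rfloor+1/2)\big)}{\sin\pi\alpha}.
\]
Its jump at the integer $k$ is $2\pi i\,e(\alpha k)$. The Fourier series of $e(-\alpha\{y\})$ gives
\begin{equation}\label{four}
g(\alpha,y)=\sum_{k\in\Z}\frac{e(y(\alpha-k))}{\alpha-k}\qquad(y\notin\Z).
\end{equation}
The symmetric partial sums are bounded in $y$, so we may integrate term by term. For $w=\omega$ or $w=\omega_1$, where $\omega_1(u)=(u\omega(u))'$, define $P_w$ by
\begin{equation}\label{defP}
\pi it\,P_w(t)=\sum_{d\ge1}w\Big(\frac{d^2}t\Big)g\Big(dx,\frac td\Big)+\frac1x\sum_{b\ge1}w\Big(\frac{b^2}{x^2t}\Big)\overline{g\Big(\frac bx,\frac{x^2t}b\Big)}.
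\end{equation}
Write $P=P_\omega$. We shall see that $P(v)$ is very close to $R(x,v)$.

Introduce the two lattices of covolume $1$
\[
\Lambda=\{(dx-b,\,d):b,d\in\Z\},\qquad\Lambda'=\{(dx-b,\,b/x):b,d\in\Z\}.
\]
We write their points as $(\lambda,c)$. The shear $(\lambda,c)\mapsto(\lambda,c')$, with $c'=c-\lambda/x$, maps $\Lambda$ onto $\Lambda'$. \emph{All sums over these lattices are restricted to points with positive second coordinate.} By \eqref{four}, for almost all $t$,
\begin{equation}\label{Plat}
\pi it\,P_w(t)=\Big(\sum_\Lambda-\sum_{\Lambda'}\Big)w(c^2/t)\frac{e(t\lambda/c)}\lambda,
\end{equation}
each of the finitely many rows being summed symmetrically.

\subsection{Dyadic decomposition}

By a \emph{weight} we now mean a smooth function on $\R\times[0,\infty)$, supported in $[-2,2]\times[0,2]$, whose derivatives of each order $j\ge0$ are $O_j(1)$. For a weight $W$ and $L\in\{\Lambda,\Lambda'\}$, put
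\[
T(L,H,W)=\sum_{(\lambda,c)\in L}\frac Hc\,W\Big(\frac{H\lambda}c,\frac c{\sqrt v}\Big)e\Big(\frac{v\lambda}c\Big).
\]
Let $H_1=\sqrt{v/x}$. Fix a smooth $\chi$, supported in $[-1,1]$ and equal to $1$ on $[-1/2,1/2]$.

\begin{prop}\label{decomp}
Let $H_0=2^{-J}H_1\ge4/x$, where $J\ge0$ is an integer. Then
\begin{equation}\label{trunc}
\pi ivP(v)=\Big(\sum_\Lambda-\sum_{\Lambda'}\Big)\omega(c^2/v)\chi(H_0\lambda/c)\frac{e(v\lambda/c)}\lambda+O(H_0v^\eps).
\end{equation}
There are weights $W_0,W_1$ such that this difference of sums equals
\begin{equation}\label{pieces}
T(\Lambda,H_1,W_1)+\sum_{j=1}^J\big(T(\Lambda,2^{-j}H_1,W_0)-T(\Lambda',2^{-j}H_1,W_0)\big).
\end{equation}
The last identity remains true if all sums are restricted to the multiples of one vector of $\Lambda$ and of its image in $\Lambda'$.
\end{prop}

\dem We have $\chi(H_0\beta)=\int\widehat\chi(u)e(uH_0\beta)\,du$ and $\int\widehat\chi=1$. So inserting $\chi(H_0\lambda/c)$ amounts to replacing $v$ by $v+H_0u$ in the factors $g$ of \eqref{defP}, and integrating against $\widehat\chi(u)$. If $H_0|u|\le v/2$, we count the jumps crossed, using the divisor bound. The replacement changes \eqref{defP} by
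\[
\ll v^\eps(1+H_0|u|)+x^{-1}v^\eps(1+x^2H_0|u|)\ll H_0v^\eps(1+|u|).
\]
For other $u$ the change is $O(v^2|u|)$, and $|u|\ge\frac12\sqrt{xv}\gg v^{1/4}$. Their contribution is negligible. This proves \eqref{trunc}.

Next write $\chi(H_0\beta)=\chi(H_1\beta)+\sum_H(\chi(H\beta)-\chi(2H\beta))$, where $H=2^{-j}H_1$, $1\le j\le J$. The differences give the sum over $j$ in \eqref{pieces}, with
\[
W_0(s,y)=\omega(y^2)\big(\chi(s)-\chi(2s)\big)/s.
\]
In the part containing $\chi(H_1\beta)$, we pair each point of $\Lambda$ with its image. Put $s=H_1\lambda/c$, $s'=H_1\lambda/c'$ and $\rho=(xv)^{-1/2}\le1/4$. Then
\[
c'=c(1-\rho s),\qquad c=c'(1+\rho s'),\qquad s'=\frac s{1-\rho s},\qquad\frac{v\lambda}{c'}-\frac{v\lambda}c=ss'.
\]
If either point contributes, then $c,c'>0$ and $|s|\le4/3$. This part is therefore $T(\Lambda,H_1,W_1)$, where for $|s|\le2$
\[
W_1(s,y)=\frac{\omega(y^2)\chi(s)-\omega\big(y^2(1-\rho s)^2\big)\chi(s')e(ss')}s.
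\]
The numerator is smooth in $(s,y,\rho)$ and vanishes at $s=0$. Hence $W_1$ is a weight, and it depends smoothly on $\rho\in[0,1/4]$.\fin

\subsection{A first estimate}

\begin{prop}\label{crude}
For any weight $W$ and $4/x\le H\le H_1$,
\[
T(\Lambda,H,W)\ll v^\eps\big(\sqrt{xv}+1/x\big),\qquad T(\Lambda',H,W)\ll v^\eps\big(xH+1/x\big).
\]
Consequently,
\begin{equation}\label{Pcrude}
P(v)\ll v^\eps\big(\sqrt{x/v}+1/(xv)\big).
\end{equation}
\end{prop}

\dem In both lattices only $1\le b\ll x\sqrt v$ occurs. Fix $b$, apply Poisson summation in $d$, and take $s=H\lambda/c$ as the variable of integration. We have $d=(b/x)G(s/(xH))$, where $G(z)=(1-z)^{-1}$ for $\Lambda$ and $G(z)=1+z$ for $\Lambda'$. Thus
\[
T=\frac1x\sum_b\sum_{l\in\Z}\int w_b(s)e(f_{bl}(s))\,ds,\qquad f_k(s)=\frac{vs}H-\frac kxG\Big(\frac s{xH}\Big),
\]
where $w_b$ is supported in $[-2,2]$ and has bounded derivatives. On this interval $4/9\le G'\le4$.

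If $k=bl$ satisfies $|k|\le x^2v/8$, then $f_k'\ge v/(2H)\gg v^{1/4}$. These terms are negligible by \eqref{ibp}. For the other terms put
\[
D=\frac{|k-x^2v|}{x^2H},\qquad\Phi=\frac v{xH^2}\ge1.
\]
For $\Lambda'$ the phase is linear, with slope $\pm D$. Only $D\le v^\eps$ matters, and the divisor bound gives $T\ll x^{-1}v^\eps(1+x^2H)$.

For $\Lambda$ we have $|f_k'|=G'\cdot(D+O(\Phi))$, and $f_k^{(j)}\ll_j D+\Phi$ for $j\ge2$. So the terms with $D>\Phi v^\eps$ are negligible in total. In the remaining ones $|f_k''|\gg\Phi$. By \eqref{tests} and the divisor bound,
\[
T\ll x^{-1}v^\eps(1+x^2H\Phi)\Phi^{-1/2}\ll v^\eps(1/x+\sqrt{xv}).
\]
Finally, \eqref{Pcrude} follows from Proposition \ref{decomp} with $4/x\le H_0<8/x$.\fin

\subsection{Comparison of $R$ and $P$}

\begin{prop}\label{RP}
We have $R(x,v)=P(v)+O\big((xv)^{-1}\log v\big)$.
\end{prop}

\dem By \eqref{hyp}, the first sum in \eqref{defP} gives $P$ the jump $\tau(k)e(kx)/k$ at $t=k$. The second gives it the jump $-x\tau(k)e(-k/x)/k$ at $t=k/x^2$. These are exactly the jumps of the step function $R(x,t)$. Between them, $P'(t)=-P_{\omega_1}(t)/t$. Put
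\[
I_v(\lambda,c)=\int_v^\infty\omega_1(c^2/t)e(t\lambda/c)\frac{dt}{t^2}=\frac1c\int_{v/c}^\infty\omega_1(c/s)e(s\lambda)\frac{ds}{s^2}.
\]
For $V>v$, \eqref{Plat} then gives
\begin{equation}\label{incr}
\Big[R(x,t)-P(t)\Big]_{t=v}^{t=V}=\frac1{\pi i}\Big(\sum_\Lambda-\sum_{\Lambda'}\Big)\frac{I_v(\lambda,c)-I_V(\lambda,c)}\lambda.
\end{equation}
The integrand of $I_v$ vanishes for $t\le c^2/2$. Integrating the first expression by parts, and differentiating the second, we find
\[
I_v\ll|\lambda|^{-1}(v+c^2)^{-3/2},\qquad\partial I_v/\partial c\ll c^{-1}(v+c^2)^{-1}.
\]

Let $\delta=\min(x,1)/2\asymp x$. We pair the points of $\Lambda$ having $0<|\lambda|\le\delta$ with their images. For such a point $c$ is a nonzero integer and $|c-c'|=|\lambda|/x\le1/2$. Each $c$ occurs at most once. The paired terms involving $I_v$ thus contribute
\[
\ll\frac1x\sum_{c\ge1}\frac1{c(v+c^2)}\ll\frac{\log v}{xv}.
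\]
A rectangle of width $x$ and height $1/x$ contains $O(1)$ points of $\Lambda'$, and hence also of $\Lambda$. So the terms involving $I_v$ with $|\lambda|>\delta$ contribute
\[
\ll\frac1{x^2}\sum_{k\ge0}\Big(v+\frac{k^2}{x^2}\Big)^{-3/2}\ll\frac1{x^2v^{3/2}}+\frac1{xv}\ll\frac1{xv}.
\]
The same bounds hold with $V$ in place of $v$. Now let $V\to\infty$ in \eqref{incr}. We have $R(x,V)\to0$ by Proposition \ref{BM}, and $P(V)\to0$ by \eqref{Pcrude}.\fin

\section{Proof of Proposition \ref{main}}\label{proof}

If $v$ is bounded, then $x\asymp1$ and the assertion is trivial. For fixed $v,a,q$, both $R$ and $S$ are right-continuous in $x$, and \eqref{dir} is an open condition on $x$. After enlarging $K_1$, we may therefore assume the hypotheses of \S\ref{elem}.

Suppose first that $x\le v^{-1/5}$, so that the minimum in \eqref{eqmain} is $\sqrt{x/v}$. If $a\ne0$, then $q\ge1/(2x)$. Hence $S\ll\sqrt{x/v}\log v$ by \eqref{absS}, and \eqref{eqmain} follows from \eqref{Pcrude} and Proposition \ref{RP}.

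From now on $x>v^{-1/5}$. Then \eqref{dir} forces $a\ge1$. Put $q'=a/x$, so that $q/q'=1+\eta/a$. Let $T_0(L,H,W)$ be the part of $T(L,H,W)$ coming from the multiples of the primitive vector $z_0$, where $z_0=(\eta,q)$ for $L=\Lambda$ and $z_0=(\eta,q')$ for $L=\Lambda'$.

\begin{prop}\label{fine}
For $L\in\{\Lambda,\Lambda'\}$, any weight $W$, and $4v^{1/3}\le H\le H_1$,
\[
T(L,H,W)=T_0(L,H,W)+O\big((vH)^{1/4}v^\eps\big).
\]
\end{prop}

\dem Put
\[
n=\sqrt{v/H},\qquad Q=H^{3/4}v^{-1/4},\qquad\Lc=\{(Q\lambda,c/Q):(\lambda,c)\in L\}.
\]
Then $n\ge(xv)^{1/4}$, $Q\ge2\sqrt2$ and $H/Q=nQ=(vH)^{1/4}$. Let $h$ be a shortest vector of $\Lc$, with $h_2\ge0$. It comes from a primitive vector $z_1=(\lambda_1,c_1)$ of $L$, with $|\lambda_1|\le1/2$. Let $T_1$ be the part of $T$ coming from the multiples of $z_1$. We first show that
\begin{equation}\label{T1}
T-T_1\ll v^\eps H/Q.
\end{equation}

Write $\lambda_1=dx-b$. There are three possibilities.
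\begin{itemize}
\item If $b\ne0$, then $c_1\ge1/(2x)$. So $nh_2^2\gg v/(xH)^2\ge1/x\gg1$.
\item If $b=0$ and $L=\Lambda$, then $z_1=(x,1)$. So $n|h_1h_2|=nx\ge(x^5v)^{1/4}\ge1$.
\item If $b=0$ and $L=\Lambda'$, then $z_1=(\pm x,0)$. So $T_1=0$ and $xQ\ll1$, and \eqref{T1} follows from Proposition \ref{crude}.
\end{itemize}
In the first two cases \eqref{cond} holds. A smooth dyadic partition splits $T-T_1$ into $O(\log v)$ sums with $C/2\le c\le2C$, where $C\le4\sqrt v$. Put $A=C/(nQ)\le4\sqrt n$. In the coordinates $p=(Q\lambda,c/Q)$,
\[
\frac cC=\frac{p_2}{An},\qquad\frac{H\lambda}c=\frac{p_1/A}{p_2/(An)},\qquad\frac{v\lambda}c=\frac{n^3p_1}{p_2}.
\]
Each piece is thus $H/C$ times a sum $\Sigma$ as in Proposition \ref{key}. Since $(H/C)An=H/Q$, this proves \eqref{T1}.

If $z_1=z_0$ we are done. Otherwise we bound $T_0$ and $T_1$ separately. The multiples of a primitive vector $(\lambda,c)$ with $c>0$ contribute $O(Hc^{-1}\log v)$ to $T$, and contribute nothing unless $|\lambda|\le2c/H$.

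If $T_0\ne0$, the image of $z_0$ in $\Lc$ therefore has length $\ll q/Q$. By \eqref{second}, $q\gg Q$, and so $T_0\ll(H/Q)\log v$. If $T_1\ne0$, then \eqref{dir} gives
\[
1\le|\det(z_0,z_1)|\ll c_1\big(v^{-1/4}+v^{1/4}/H\big).
\]
Hence $T_1\ll(Hv^{-1/4}+v^{1/4})\log v$. This is $\ll(vH)^{1/4}\log v$, because $H\le H_1\le v^{3/5}$.\fin

We apply Propositions \ref{decomp} and \ref{fine} with $4v^{1/3}\le H_0<8v^{1/3}$. The errors add up to $O(v^\eps(vH_1)^{1/4})=O(x^{-1/8}v^{3/8+\eps})$. By the last assertion of Proposition \ref{decomp}, the terms $T_0$ add up to
\[
\frac1{2\eta}\Big(\ell\Big(\frac v{q^2}\Big)\chi\Big(\frac{H_0\eta}q\Big)e\Big(\frac{v\eta}q\Big)-\ell\Big(\frac v{q'^2}\Big)\chi\Big(\frac{H_0\eta}{q'}\Big)e\Big(\frac{v\eta}{q'}\Big)\Big).
\]
The factors $\chi$ equal $1$ unless $|\eta|\gg1/H_0$, so removing them costs $O(H_0\log v)$. Since $y\ell'(y)\ll1$, replacing $\ell(v/q'^2)$ by $\ell(v/q^2)$ costs $O(1)$. As in \eqref{absS},
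\[
|e(v\eta/q)-e(v\eta/q')|\ll|\eta|\sqrt{v/(aq)},
\]
so using \eqref{ell} costs $O(\sqrt q)$. What remains is $\pi ivS(x,v)$. Therefore
\[
P(v)=S(x,v)+O(x^{-1/8}v^{-5/8+\eps}),
\]
and Proposition \ref{RP} gives \eqref{eqmain}.

Finally, with $M=x^2v$, the right side of \eqref{eqmain} is at most $x^{9/8-2\eps}M^{-5/8+\eps}+x^{1-2\eps}M^{-1+\eps}$. This gives \eqref{eqM}.\fin

\section{Determination of the order of the remainder}\label{order}

\subsection{A lower bound}

\begin{prop}\label{lower}
Fix $\delta>0$, and let $0<x\le K_1$. Let $a,q$ be any coprime positive integers such that $\eta=qx-a$ satisfies $|\eta|\le1/2$. Put $Y=N\eta^2/(aq)$. If $N$ is large, $Y\ge N^\delta$ and $qY\le N^{1/2-\delta}$, then
\[
\frac1N\int_N^{2N}|R(x,v)|\,dv\gg\frac1{N|\eta|}=(aqYN)^{-1/2}.
\]
\end{prop}

\dem Fix a smooth nonzero $U\ge0$ supported in $[1,2]$. Put $f(t)=tU(t/N)e(-t\eta/q)$ and $M=x^2N$. We integrate $f$ against the jumps of $R(x,t)$. Since $1/x+\eta/(qx^2)=q/a-Y/M$, we obtain
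\begin{multline*}
-\int f'(t)R(x,t)\,dt=\sum_k\tau(k)e\Big(\frac{ka}q\Big)U\Big(\frac kN\Big)\\
-\frac1x\sum_k\tau(k)e\Big(-\frac{kq}a\Big)U\Big(\frac kM\Big)e\Big(\frac{Yk}M\Big).
\end{multline*}
We have $aY/\sqrt M\asymp qY/\sqrt N\le N^{-\delta}$ and $1/x\le2q$. So \eqref{major} applies to both terms with error $O(N^{-B})$. The first main term is $\gg N/q$, by \eqref{ell}. The second is $O(N^{-B})$ by integration by parts, since $Y\ge N^\delta$. It remains to note that $f'\ll N|\eta|/q$.\fin

\subsection{Proof of Proposition \ref{unif}}

If $x\le1$, then $v=M/x^2\ge M$. For large $M$, \eqref{absS} gives
\[
|S(x,v)|\le\kappa\,\frac{\log v+2\gamma}{\sqrt v}\le\kappa\,\frac{\log M+2\gamma}{\sqrt M}.
\]
Let $y_0$ attain the maximum defining $\kappa$. Take $x=1-\sqrt{y_0/(\pi M)}$ and $a=q=1$. Both inequalities then become equalities up to a factor $1+O(M^{-1/2})$. With \eqref{eqM}, this proves \eqref{u1}.

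We always have $S\ll\sqrt{x/v}\log v$ for large $v$, so the upper bound in \eqref{u2} follows from \eqref{eqmain}. For the lower bound, note that $R(X,v)$ is the difference of two step functions of $v$, up to a constant. The second has a jump of modulus at least $1/(2XN)$ in $(N,2N]$, while the jumps of the first there are $O(N^{-1+\eps})$. This suffices when $X\le N^{-1/3}$. When $X>N^{-1/3}$, apply Proposition \ref{lower} with
\[
a=1,\qquad q=\lfloor1/X\rfloor,\qquad\eta=(qN^{\delta-1})^{1/2},\qquad x=(1+\eta)/q\in[X,2X].
\]
Then $Y=N^\delta$, and the lower bound is $\gg N^{-\delta/2}\sqrt{X/N}$ for every small $\delta>0$.\fin

\subsection{Proof of Proposition \ref{fixed}}

Constants may now depend on $x$. Clearly $\sigma(x)\le\sigma_2(x)$.

Let $\mu'=2$ or $2<\mu'<\mu$. Infinitely many reduced fractions $a/q$ satisfy $|\eta|\le q^{1-\mu'}$. For each of them define $N$ by $N^{1-\delta}=aq/\eta^2$, with $\delta$ small. Then $Y=N^\delta$ and $q\ll N^{1/(2\mu')}$. Proposition \ref{lower} and the Cauchy--Schwarz inequality give $\sigma_2(x)\le1/2+1/(2\mu')+\delta/2$. Hence $\sigma_2(x)\le1/2+1/(2\mu)$.

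If $\mu=\infty$, the lower bounds follow from \eqref{absS} and \eqref{eqM}. Otherwise let $\mu'>\mu$. Since $x$ and $1/x$ have the same irrationality exponent,
\begin{equation}\label{dio}
|\lambda|\gg c^{1-\mu'}\qquad\big((\lambda,c)\in\Lambda\cup\Lambda',\ c>0\big).
\end{equation}
Therefore
\[
S(x,v)\ll\frac{\log v}v\min\Big(q^{\mu'-1},\frac{\sqrt v}q\Big)\ll v^{-1/2-1/(2\mu')}\log v,
\]
and \eqref{eqM} gives the lower bound for $\sigma(x)$.

For $\sigma_2(x)$ we use Propositions \ref{decomp} and \ref{RP}. Take the same $J$ for all $v\in[N,2N]$, with $4/x\le H_0\ll1$. Consider one of the $O(\log N)$ sums $T$ in \eqref{pieces}, and let $H\ll\sqrt N$ be the value of its parameter at $v=N$. Grouping the multiples of each primitive vector $(\lambda,c)$ gives
\[
T=\sum_\beta\alpha_\beta(v)e(v\beta),\qquad|\alpha_\beta(v)|+N|\alpha_\beta'(v)|\ll\frac Hc\log N.
\]
Here $\beta=\lambda/c$ runs over the slopes of the primitive vectors with $0<c\ll\sqrt N$ and $\beta\ll1/H$.

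The slopes of two such vectors, with second coordinates $c$ and $\tilde c$, differ by at least $1/(c\tilde c)\gg1/N$. In particular $O(1+C^2/H)$ of the vectors have $C\le c<2C$. All of them have $c\gg H^{1/\mu'}$, by \eqref{dio}. Write $\alpha_\beta(v)=\alpha_\beta(N)+\int_N^v\alpha_\beta'(t)\,dt$. Minkowski's inequality and \eqref{mv} give
\[
\frac1N\int_N^{2N}|T|^2dv\ll N^\eps\sum_\beta\frac{H^2}{c^2}\ll N^\eps\big(H^{2-2/\mu'}+H\big)\ll N^{1-1/\mu'+\eps}.
\]
Thus $\sigma_2(x)\ge1/2+1/(2\mu')$, and we let $\mu'\to\mu$.\fin

\subsection{Link with Dirichlet's divisor problem}\label{divisor}

Let $D(t)=\sum_{n\le t}\tau(n)=t(\log t+2\gamma-1)+\Delta(t)$. Suppose that \eqref{eqM} holds with error $O((x^2v)^{-\sigma})$, where $0<\sigma<1$. At $x=a/q=1/2$ we have $S=0$, so $R(1/2,v)\ll v^{-\sigma}$. Partial summation gives
\[
\sum_{n\le4t}(-1)^n\tau(n)-2D(t)\ll t^{1-\sigma}.
\]
The left side equals $-D(4t)+4D(2t)-4D(t)$, in which the main terms cancel. So $F(t)=\Delta(t)/t$ satisfies
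\[
F(t)-2F(2t)+F(4t)\ll t^{-\sigma}.
\]
Since $F(t)\to0$, summing twice along $t,2t,4t,\dots$ yields $\Delta(t)\ll t^{1-\sigma}$. The exponent $3/4-\eps$ in \eqref{eqM} would therefore prove the conjecture $\Delta(t)\ll t^{1/4+\eps}$. An exponent $\sigma\ge3/4$ is impossible, because $\Delta(t)$ is not $O(t^{1/4})$ (Hardy \cite{H}).

\end{document}
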